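\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\bigskip}

\title{Clique minors and complete colorings of line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge coloring of a graph $G$ is complete if every two colors meet at a vertex. The largest number of colors in such a coloring is the achromatic index of $G$ when the color classes must be matchings, and is the Hadwiger number of the line graph of $G$ when they must be connected. We prove that the line graph of $K_n$ has Hadwiger number $(1/\sqrt3+o(1))n^{3/2}$, which closes the gap between the bounds of Araujo-Pardo and Rubio-Montiel. More generally, we give an asymptotic formula for this parameter for every graph with edge expansion at least $n^{1/2+\varepsilon}$, and one for the achromatic index of every graph with average degree at least $n^{1/2+\varepsilon}$. In both results the exponent $1/2$ is best possible.
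\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $k\ge 2$. Suppose that some of the edges of $G$ are colored with colors from $[k]=\{1,\dots,k\}$. The \emph{palette} $P_v$ of a vertex $v$ is the set of colors on the edges at $v$, and the coloring is \emph{complete} if every two colors lie in a common palette. The largest $k$ for which $G$ has a complete coloring is the \emph{pseudoachromatic index} $\psi'(G)$. If each color class is required to be a matching, then the largest $k$ is the \emph{achromatic index} $\chi_a'(G)$. These are the pseudoachromatic and achromatic numbers of the line graph $L(G)$. Allowing uncolored edges does not change them, since an uncolored edge can be given a color that is missing at both of its ends, or a new color if there is none.

One may instead require each color class to form a connected subgraph. A complete coloring of this kind is the same thing as a system of branch sets for a $K_k$ minor of $L(G)$. The largest such $k$ is therefore the Hadwiger number $h(L(G))$, which is also called the \emph{connected pseudoachromatic index} of $G$. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar, and Scheide \cite{DeVos} proved that $h(L(G))=\Omega(d^{3/2})$ when $G$ has average degree $d$. Clique minors in $L(K_{m,n})=K_m\,\square\,K_n$ and other Cartesian products are studied in \cite{CKR,Wood}.

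In a complete coloring we have $k(k-1)\le\sum_v|P_v|(|P_v|-1)$ and $k\le \sum_v|P_v|$. Writing $D(G)=(\sum_v d(v)^2)^{1/2}$, we get
\begin{equation}\label{counting}
k\le \Big(\sum_v|P_v|^2\Big)^{1/2}\le D(G).
\end{equation}
We refer to (\ref{counting}) as the counting bound. It is close to equality only when the palettes are almost as large as the degrees and cover almost every pair of colors exactly once.

Much of the work on these parameters concerns complete graphs, and goes back to Bos\'ak and Ne\v{s}et\v{r}il \cite{BN}. Bouchet \cite{Bouchet} used projective planes of odd order $q$ to determine $\chi_a'(K_{q^2+q+1})$. His result leads to the formula $\chi_a'(K_n)=(1+o(1))n^{3/2}$ (see Jamison \cite{Jamison}), which matches the counting bound. The connected version has been less well understood. Abrams and Berman \cite{AB} gave a linear lower bound on $h(L(K_n))$ and related the problem to the Erd\H{o}s--Faber--Lov\'asz conjecture. To our knowledge, the best asymptotic bounds are the following.

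\begin{theorem}[Araujo-Pardo, Rubio-Montiel \cite{AR}]\label{known}
The Hadwiger number of $L(K_n)$ satisfies
\[
\Big(\frac12-o(1)\Big)n^{3/2}\le h(L(K_n))\le\Big(\frac1{\sqrt2}+o(1)\Big)n^{3/2}.
\]
\end{theorem}

We improve both bounds and determine the constant.

\begin{theorem}\label{thm:complete}
We have $h(L(K_n))=\big(\frac1{\sqrt3}+o(1)\big)n^{3/2}$.
\end{theorem}

The colorings that attain this value do not treat the vertices of $K_n$ equally. Their palette sizes are roughly $0,1,\dots,n-1$, which are the outdegrees of a transitive tournament. For a general graph, define
\[
D^+(G)=\max\Big(\sum_v d^+(v)^2\Big)^{1/2},
\]
where the maximum is over all orientations of $G$. The \emph{edge expansion} $\phi(G)$ is the minimum of $e(S,V(G)\setminus S)/|S|$ over all nonempty sets $S$ containing at most half of the vertices. Theorem \ref{thm:complete} is a special case of the next result.

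\begin{theorem}\label{thm:minor}
Fix $\varepsilon>0$. If $G$ is an $n$-vertex graph with $\phi(G)\ge n^{1/2+\varepsilon}$, then
\[
h(L(G))=(1+o(1))D^+(G).
\]
\end{theorem}

Some connectivity assumption is needed here. Taking two disjoint copies of a graph multiplies $D^+$ by $\sqrt2$ and does not change $h(L(G))$.

We now consider proper colorings. For these no connectivity is required, and the counting bound is asymptotically attained by every graph that is dense enough.

\begin{theorem}\label{thm:achromatic}
Fix $\varepsilon>0$. If $G$ is an $n$-vertex graph with $D(G)\ge n^{1+\varepsilon}$, then
\[
(1-o(1))D(G)\le\chi_a'(G)\le\psi'(G)\le D(G).
\]
In particular, this holds whenever $G$ has average degree at least $n^{1/2+\varepsilon}$.
\end{theorem}

Theorem \ref{thm:achromatic} appears to be new even for $K_{n,n}$. The achromatic number of $K_m\,\square\,K_n$ equals $\chi_a'(K_{m,n})$. It was bounded by Chiang and Fu \cite{CF}, and exact values are known for small $m$ and for special pairs $(m,n)$; see Hor\v{n}\'ak \cite{Hornak} and the references there. By Theorem \ref{thm:achromatic}, it is $(1+o(1))\sqrt{mn(m+n)}$ whenever $n^{\varepsilon}\le m\le n$.

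Our last result shows that both formulas can fail for sparser graphs.

\begin{theorem}\label{thm:random}
Fix $0<\alpha<1$, and let $G=G(n,p)$ with $p=n^{\alpha-1}$. With high probability, $D(G)=(1+o(1))pn^{3/2}$, $D^+(G)=(1+o(1))pn^{3/2}/\sqrt3$, $\phi(G)\ge n^\alpha/4$, and the following hold.

\smallskip\noindent
(a) If $\alpha>1/2$, then $\chi_a'(G)=(1+o(1))D(G)$ and $h(L(G))=(1+o(1))D^+(G)$.

\smallskip\noindent
(b) If $\alpha<1/2$, then $\psi'(G)\le(1-c_\alpha)D(G)$ and $h(L(G))\le(1-c_\alpha)D^+(G)$, where $c_\alpha>0$ depends only on $\alpha$.
\end{theorem}

Thus $\varepsilon$ cannot be replaced by a negative constant in Theorem \ref{thm:minor} or in Theorem \ref{thm:achromatic}.

Section \ref{sec:elementary} gives the upper bound in Theorem \ref{thm:minor} and computes $D^+$ for complete and random graphs. The main proofs are in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} lists some questions that remain open.

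\section{Elementary Bounds}\label{sec:elementary}

An edge adds its color to two palettes. When the color classes are connected, about half of this contribution is lost, and the following proposition says where.

\begin{proposition}\label{upper}
Let $G$ have maximum degree $\Delta$. Then $D^+(G)\ge D(G)/2$, and every complete coloring of $G$ with $k$ connected color classes satisfies
\[
k\le\Big(\sum_v|P_v|^2\Big)^{1/2}\le D^+(G)+\sqrt{\Delta D(G)}.
\]
\end{proposition}

\begin{proof}
The degree vector of $G$ is the sum of the outdegree vectors of any orientation and its reverse. The triangle inequality gives $D(G)\le 2D^+(G)$.

Choose a rooted spanning tree of each color class and direct its edges towards the root. Orient the other edges of $G$ arbitrarily. If $r_v$ of the trees are rooted at $v$, then $|P_v|\le d^+(v)+r_v$. Since $r_v\le\Delta$ and $\sum_v r_v=k\le D(G)$, we have $\sum_v r_v^2\le\Delta D(G)$. Now apply (\ref{counting}) and the triangle inequality.
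\end{proof}

\begin{proposition}\label{quasi}
Let $p>0$ and $\xi\ge0$. Suppose that $G$ has $n$ vertices, has maximum degree at most $2pn$, and satisfies $|e(S)-p\binom{|S|}2|\le\xi pn^2$ for all $S\subseteq V(G)$. Then
\[
\Big|D^+(G)^2-p^2\sum_{i=1}^n(n-i)^2\Big|\le 6\xi p^2n^3.
\]
\end{proposition}

\begin{proof}
Let $y_i=p(n-i)$. The number of edges meeting any given set of $j$ vertices differs from $y_1+\dots+y_j$ by at most $2\xi pn^2$.

If $x_1\ge\dots\ge x_n$ are the outdegrees in an orientation, it follows that $\sum_{i\le j}(x_i-y_i)\le2\xi pn^2$ for all $j$. The sequence $x_i+y_i$ is nonnegative and nonincreasing, so summation by parts gives
\[
\sum_i(x_i^2-y_i^2)=\sum_i(x_i-y_i)(x_i+y_i)\le2\xi pn^2(x_1+y_1)\le6\xi p^2n^3.
\]
For the other direction, number the vertices, direct every edge away from its smaller end, and let $x_i$ be the outdegree of vertex $i$. Now $\sum_{i\le j}(x_i-y_i)\ge-2\xi pn^2$ for all $j$. Summation by parts gives $\sum_i(x_i^2-y_i^2)\ge2\sum_iy_i(x_i-y_i)\ge-4\xi p^2n^3$.
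\end{proof}

Taking $p=1$ and $\xi=0$, we obtain
\begin{equation}\label{tournament}
D^+(K_n)^2=\sum_{i=0}^{n-1}i^2=\Big(\frac13+o(1)\Big)n^3.
\end{equation}

\section{Proofs of Theorems \ref{thm:complete}, \ref{thm:minor}, \ref{thm:achromatic}, and \ref{thm:random}}\label{sec:proofs}

Logarithms are natural, and $n$ is assumed to be large in terms of all fixed parameters. Every $o(1)$ term is uniform over the graphs, vertices, and colors involved. We use the Chernoff bound
\[
\mathbb P(|X-\mathbb EX|\ge t)\le2\exp\Big(-\frac{t^2}{2(\mathbb EX+t/3)}\Big),
\]
which holds when $X$ is a sum of independent indicators or is hypergeometric \cite[Section 2.1]{JLR}.

\subsection{Palettes from affine planes}

For both lower bounds we choose the palettes first and color the edges afterwards. A standard way to cover all pairs of a large set is to map it to an affine plane and take the preimages of the lines (see \cite{GKPS}, and see \cite{CKR} for the use of planes in constructing clique minors). We need sets of many different sizes, and for Theorem \ref{thm:achromatic} they must also intersect as random sets do. Applying the standard construction on two levels gives both properties.

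\begin{theorem}\label{cover}
Fix $\varepsilon>0$ and $0<\sigma<1/10$. Let $G$ be an $n$-vertex graph, and let $0\le a_v\le d(v)$ for each vertex $v$. Suppose that $A=(\sum_va_v^2)^{1/2}\ge n^{1+\varepsilon}/2$, and let $k=\lfloor(1-2\sigma)A\rfloor$. Then there is a set $W\subseteq V(G)$, partitioned into parts called layers, and there are numbers $b_v$ and sets $B_v\subseteq[k]$ for $v\in W$, with the following properties.
\begin{enumerate}[(i)]
\item Every two elements of $[k]$ lie in a common $B_v$.
\item Each $v\in W$ satisfies $a_v\ge A/(\sqrt n\log n)$, $(1-\sigma)a_v\le b_v\le(1-2\sigma/3)a_v$, and $|B_v|=(1+o(1))b_v$.
\item For all $u,v\in W$ we have $b_ub_v/k\ge n^{2\varepsilon/3}$. If $u$ and $v$ are in different layers, then $|B_u\cap B_v|=(1+o(1))b_ub_v/k$.
\item Each $c\in[k]$ lies in $B_v$ for at most $2\sqrt n$ vertices $v$.
\item Each $v\in W$ has $o(d(v))$ neighbors in its own layer, and for each $c\in[k]$,
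\[
\sum_{u\in N(v)\cap W:\ c\in B_u}\frac{k}{b_u}\le(1+o(1))d(v).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V_0$ be the set of vertices with $a_v\ge A/(\sqrt n\log n)$. Then $\sum_{v\in V_0}a_v^2=(1-o(1))A^2$. Choose a prime $s$ with $\log^4n\le s\le2\log^4n$. By the Prime Number Theorem, we can form a set $Q$ by choosing one prime from each interval $[(1+\sigma/10)^j,(1+\sigma/10)^{j+1}]$, $j\in\mathbb N$, that is contained in $[n^{\varepsilon/2},2n]$. Note that $|Q|=O(\log n)$.

Let $v\in V_0$. We have $n^{\varepsilon/2}\le k/(sa_v)\le n$, and $(1-2\sigma/3)/(1-\sigma)>(1+\sigma/10)^2$. Hence we can assign to $v$ a prime $q\in Q$ for which
\[
b_v:=\frac{k}{sq}
\]
lies between $(1-\sigma)a_v$ and $(1-2\sigma/3)a_v$. For all $u,v\in V_0$,
\begin{equation}\label{product}
\frac{b_ub_v}{k}\ge\frac{(1-\sigma)^2A}{n\log^2n}\ge n^{2\varepsilon/3}.
\end{equation}
Let $V_q$ be the set of vertices assigned the prime $q$, and let $m_q=|V_q|/(s(q^2+q))$. Then
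\[
\sum_{q\in Q}m_q=(1-o(1))\frac{s}{k^2}\sum_{v\in V_0}b_v^2\ge(1-o(1))\frac{(1-\sigma)^2}{(1-2\sigma)^2}\,s\ge(1+\sigma)s.
\]
Omitting the terms with $m_q<\sqrt s$ and rounding the others down reduces this sum by at most $|Q|\sqrt s=o(s)$. We can therefore choose $q_0,\dots,q_s\in Q$ so that every prime $q$ in this list has $m_q\ge\sqrt s$ and appears at most $m_q$ times.

Number the parallel classes of lines in $\mathbb F_s^2$ from $0$ to $s$. A \emph{label} is a triple $(i,\ell,\ell')$, where $0\le i\le s$, $\ell$ is a line in the $i$th parallel class of $\mathbb F_s^2$, and $\ell'$ is any line in $\mathbb F_{q_i}^2$. There are $s(q_i^2+q_i)$ labels with first entry $i$. For each $c\in[k]$, choose points $x(c)\in\mathbb F_s^2$ and $y_i(c)\in\mathbb F_{q_i}^2$ for $0\le i\le s$, all uniformly and independently. Define
\[
B(i,\ell,\ell')=\{c\in[k]:x(c)\in\ell\text{ and }y_i(c)\in\ell'\}.
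\]
Given $c$ and $c'$, some line $\ell$ contains $x(c)$ and $x(c')$. If $\ell$ is in class $i$, then some line $\ell'$ contains $y_i(c)$ and $y_i(c')$. So these sets cover all pairs. Also, each $c$ lies in the sets of exactly $q_i+1$ labels with first entry $i$, which is a fraction $1/(sq_i)$ of those labels.

The size of $B(i,\ell,\ell')$ is binomial with mean $k/(sq_i)$. Lines in different parallel classes meet in exactly one point. Hence, for labels with first entries $i\ne j$, the size of the intersection of the two sets is binomial with mean $k/(s^2q_iq_j)$. All of these means are at least $n^{2\varepsilon/3}$ by (\ref{product}), and there are at most $n$ labels. By the Chernoff bound, we may fix the points so that each of these sizes is $1+o(1)$ times its mean.

For each $q$, the number of labels with $q_i=q$ is at most $|V_q|$. Choose a uniformly random injection from these labels to $V_q$. Let $W$ be the set of vertices that receive a label, let $B_v$ be the set given by the label of $v$, and let layer $i$ consist of the vertices whose label has first entry $i$. Properties (i), (ii), and (iii) now hold. For a fixed $c$, the set of $u\in V_q\cap W$ with $c\in B_u$ is a uniformly random subset of $V_q$ of a fixed size, and this size is at most $|V_q|/(sq)$. Property (iv) follows because
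\[
\sum_q\frac{|V_q|}{sq}=\frac1k\sum_{v\in V_0}b_v\le\frac{A\sqrt n}{k}\le2\sqrt n.
\]

It remains to check (v). Fix $v\in V_0$, $c\in[k]$, and $q$ with $V_q\ne\emptyset$. The number of $u\in N(v)\cap V_q\cap W$ with $c\in B_u$ is hypergeometric with mean at most $|N(v)\cap V_q|/(sq)$. By (\ref{product}) we have $d(v)/(sq)\ge n^{2\varepsilon/3}$. So with probability at least $1-\exp(-n^{\varepsilon/2})$, this number is at most
\[
\frac1{sq}\Big(|N(v)\cap V_q|+\frac{d(v)}{\log^2n}\Big).
\]
With high probability this holds for all $v$, $c$, and $q$. Multiplying by $sq$ and summing over $q$ gives the inequality in (v). Finally, layer $i$ is a uniformly random subset of $V_{q_i}$ of density $1/m_{q_i}\le1/\sqrt s$. With high probability, no $v\in V_0$ has more than $2d(v)/\sqrt s$ neighbors in any one layer.
\end{proof}

\subsection{Proper colorings}

To attain the counting bound, almost every edge $uv$ inside $W$ should receive a color from $B_u\cap B_v$. We arrange this with the following case of a theorem of Ehard, Glock, and Joos, which is obtained by taking $r=3$, $\delta=1/2$, and indicator weights in \cite[Theorem 1.2]{EGJ}.

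\begin{theorem}[Ehard, Glock, Joos \cite{EGJ}]\label{matching}
Let $\theta=1/900$ and let $\Delta$ be sufficiently large. Let $\mathcal H$ be a 3-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\theta^2})$ edges. Let $\mathcal E$ be a family of at most $\exp(\Delta^{\theta^2})$ subsets of $E(\mathcal H)$, each of size at least $\Delta^{3/2}$. Then $\mathcal H$ has a matching $M$ with $|M\cap E|=(1\pm\Delta^{-\theta})|E|/\Delta$ for all $E\in\mathcal E$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:achromatic}]
The upper bound is (\ref{counting}). For the lower bound, fix $0<\sigma<1/10$ and apply Theorem \ref{cover} with $a_v=d(v)$. Every $v\in W$ has $d(v)\ge n^{1/2+\varepsilon}/\log n$. We will find a proper partial coloring with colors from $[k]$ in which $B_v\subseteq P_v$ for all $v\in W$. It is complete by (i), and since $\sigma$ is arbitrary the theorem follows.

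An edge with exactly one end in $W$ is \emph{owned} by that end. Independently for each edge $uv$ joining different layers, declare it to be \emph{shared} with probability $1-\sigma$, owned by $u$ with probability $\sigma/2$, and owned by $v$ with probability $\sigma/2$. No other edges will be used. For $v\in W$, let $f(v)$ be the number of shared edges at $v$, and let $g(v)$ be the number of edges owned by $v$. By the first part of (v) and the Chernoff bound, with high probability
\begin{equation}\label{enough}
f(v)+g(v)\ge(1-\sigma/2-o(1))d(v)\quad\text{for all }v\in W.
\end{equation}

Let $\Lambda=n^{\varepsilon/2}$. We define a 3-uniform hypergraph $\mathcal H$ whose vertices are the shared edges and the pairs $(v,c)$ with $v\in W$ and $c\in B_v$. For each shared edge $uv$ and each $c\in B_u\cap B_v$, include the triple $\{uv,(u,c),(v,c)\}$ independently with probability $\Lambda k/(b_ub_v)$. This probability is at most 1 by (iii). Any two vertices of a triple determine the third, so all codegrees are at most 1.

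By (iii), the degree in $\mathcal H$ of a shared edge is binomial with mean $(1+o(1))\Lambda$. Taking both random choices together, the degree of $(v,c)$ is a sum of independent indicators. By (ii) and (v), its mean is at most
\[
\frac{(1-\sigma)\Lambda}{b_v}\sum_{u\in N(v)\cap W:\ c\in B_u}\frac k{b_u}\le(1+o(1))\Lambda.
\]
We may therefore fix an outcome in which (\ref{enough}) holds, every shared edge has degree $(1+o(1))\Lambda$, and all degrees are at most some $\Delta=(1+o(1))\Lambda$.

For $v\in W$, let $E_v$ be the set of triples whose shared edge is incident with $v$. Then $|E_v|=(1+o(1))\Lambda f(v)$. Apply Theorem \ref{matching} to the sets $E_v$ with $f(v)\ge2\sqrt\Lambda$. For each triple $\{uv,(u,c),(v,c)\}$ in the resulting matching, give $uv$ the color $c$. This coloring is proper, and each $v\in W$ sees at least $f(v)-o(d(v))$ colors of $B_v$. The last statement is also true when $f(v)<2\sqrt\Lambda$, since then $f(v)=o(d(v))$. By (ii) and (\ref{enough}), the number of colors of $B_v$ that are missing at $v$ is at most
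\begin{equation}\label{missing}
(1-2\sigma/3+o(1))d(v)-f(v)\le g(v)-\sigma d(v)/7.
\end{equation}

We add the missing colors one at a time. If $c\in B_v$ is missing at $v$, choose an uncolored edge $vu$ owned by $v$ such that $c$ is also missing at $u$, and give it color $c$. To see that this is possible, note that the edges of color $c$ always form a matching, and each has an end $w\in W$ with $c\in B_w$. By (iv), they cover at most $4\sqrt n$ vertices. On the other hand, (\ref{missing}) shows that $v$ always owns at least $\sigma d(v)/7>4\sqrt n$ uncolored edges. The process ends with $B_v\subseteq P_v$ for all $v\in W$.
\end{proof}

\subsection{Connected colorings}

We will connect the color classes by edge-disjoint paths. The next two propositions supply these paths using known methods, and we include proofs in order to have the parameters that we need. The first relies on Haxell's matching condition, which is also applied to routing in expanders in \cite{BHHS}.

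\begin{theorem}[Haxell \cite{Haxell}]\label{haxell}
Let $\mathcal F_1,\dots,\mathcal F_N$ be families of nonempty sets of size at most $r$. Suppose that for every nonempty $I\subseteq[N]$ and every set $X$ with $|X|\le(2r-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal F_i$ is disjoint from $X$. Then there are pairwise disjoint sets $F_i\in\mathcal F_i$ for $1\le i\le N$.
\end{theorem}

We call a list of pairs of distinct vertices \emph{$\tau$-bounded} if each vertex appears in at most $\tau$ of the pairs. The same pair may be listed several times.

\begin{proposition}\label{route1}
Let $H$ be a multigraph on $m\ge3$ vertices with maximum degree at most $\Delta$ and $\phi(H)\ge a>0$. Let $\tau=a^2/(400\Delta\log m)$. Then the pairs in any $\tau$-bounded list can be joined by edge-disjoint paths.
\end{proposition}

\begin{proof}
Let $r=\lfloor16(\Delta/a)\log m\rfloor$, so that $24r\tau\le a$. Let $I$ be a nonempty sublist and let $X$ be a set of at most $2r|I|$ edges. By Theorem \ref{haxell}, it is enough to join one pair of $I$ by a path of length at most $r$ in $H-X$.

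Let $S$ be a largest set of at most $3m/4$ vertices such that at most $a|S|/6$ edges of $H-X$ leave $S$. This set may be empty. At least $a|S|/3$ edges of $H$ leave $S$, and $|I|\le\tau m/2$. Therefore
\[
|S|\le\frac{6|X|}{a}\le\frac{|I|}{2\tau}\le\frac m4.
\]
At most $\tau|S|\le|I|/2$ pairs meet $S$, so some pair $\{u,v\}$ of $I$ avoids $S$.

Let $T$ be a nonempty set of at most $m/2$ vertices in $H'=H-X-S$. By the maximality of $S$, more than $a|T|/6$ edges of $H'$ leave $T$. Thus, a ball in $H'$ grows by a factor of at least $1+a/(6\Delta)\ge e^{a/(7\Delta)}$ at each step until it has more than $m/2$ vertices. The balls of radius $\lceil7(\Delta/a)\log m\rceil$ about $u$ and $v$ must then intersect, which gives a path of length at most $r$.
\end{proof}

The graphs in Theorem \ref{thm:minor} may have maximum degree much larger than their expansion. Following Rao and Zhou \cite{RZ}, we split such a graph at random and use the pieces to embed a better expander. The tool for this is the cut-matching game.

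\begin{theorem}[Khandekar, Rao, Vazirani \cite{KRV}]\label{krv}
Let $U$ be a set of large even size $m$. In each round of a game, one player splits $U$ into two equal halves and an opponent chooses a perfect matching between them. The first player can ensure that after $O(\log^2m)$ rounds, the multigraph formed by the matchings has edge expansion at least $1/2$.
\end{theorem}

\begin{proposition}\label{route2}
Let $G$ be an $n$-vertex graph with $\phi(G)\ge\lambda\ge\sqrt n$, and let $U$ be a set of $2\lfloor n/2\rfloor$ vertices. Then the pairs in any $(\lambda/\log^8n)$-bounded list of pairs from $U$ can be joined by edge-disjoint paths in $G$.
\end{proposition}

\begin{proof}
Let $R=\lfloor\lambda/\log^2n\rfloor$, and assign each edge of $G$ to one of $R$ spanning subgraphs, uniformly and independently. If $|Z|\le n/2$, then the expected number of edges leaving $Z$ in a given subgraph is at least $|Z|\log^2n$. There are at most $n^j$ sets of size $j$. By the Chernoff bound and a union bound, we may assume that all $R$ subgraphs have edge expansion at least 1.

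Consider one of these subgraphs and a partition of $U$ into halves $S$ and $T$. For any $Z\subseteq V(G)$, the number of edges leaving $Z$ is at least
\[
\min\{|Z|,n-|Z|\}\ge|S\cap Z|-|T\cap Z|,
\]
where we used $|S\cap Z|-|T\cap Z|=|T\setminus Z|-|S\setminus Z|$. By the max-flow min-cut theorem, the subgraph contains $|S|$ edge-disjoint paths whose ends form a perfect matching between $S$ and $T$.

Let $R_0=O(\log^2n)$ be the number of rounds in Theorem \ref{krv}. Play the game $J=\lfloor R/R_0\rfloor$ times, answering each round with a matching obtained from a subgraph that has not yet been used. Let $H$ be the multigraph on $U$ formed by all of the matchings. It has maximum degree at most $JR_0$ and $\phi(H)\ge J/2$, and its edges correspond to edge-disjoint paths in $G$. Proposition \ref{route1} applies to $H$ with
\[
\tau\ge\frac{J}{1600R_0\log n}=\Omega\Big(\frac{\lambda}{\log^7n}\Big).
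\]
The resulting paths in $H$ give edge-disjoint walks in $G$, and each walk contains a path with the same ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Let $\lambda=n^{1/2+\varepsilon}$. Every degree is at least $\lambda$, so $D(G)\ge n^{1+\varepsilon}$. By Proposition \ref{upper}, we have $D^+(G)\ge D(G)/2$ and
\[
h(L(G))\le D^+(G)+\sqrt{nD(G)}=(1+o(1))D^+(G).
\]

For the lower bound, fix $0<\sigma<1/10$ and an orientation that attains $D^+(G)$. Apply Theorem \ref{cover} with $a_v=d^+(v)$, so that $k=\lfloor(1-2\sigma)D^+(G)\rfloor$. Let $U$ be a set of $2\lfloor n/2\rfloor$ vertices.

Form a spanning subgraph $G_0$ by keeping each edge independently with probability $\sigma/4$. As in the previous proof, $\phi(G_0)\ge\sigma\lambda/8$ with high probability. Also with high probability, each $v\in W$ sends at least $(1-\sigma/2)d^+(v)\ge|B_v|$ edges into $U$ that are not in $G_0$. Fix such a $G_0$. For each $v\in W$, choose a set $N_v\subseteq U$ of $|B_v|$ outneighbors that are joined to $v$ by edges outside $G_0$.

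Let $t=\lambda/\log^9n$. For each $c\in[k]$, form a set $T_c\subseteq U$ by including each vertex with probability $\rho=t/k$, with all choices independent. With high probability, each vertex lies in at most $2t$ of the sets $T_c$. For $v\in W$, consider the bipartite graph with parts $B_v$ and $N_v$ in which $c$ is adjacent to $u$ when $u\in T_c$. This is a random bipartite graph with edge probability $\rho$ and parts of size $m=|B_v|$. By (ii),
\[
\rho m\ge\frac{t}{2\sqrt n\log n}\ge n^{\varepsilon/2}.
\]
If it has no perfect matching, then by Hall's theorem there is a $j$ with $1\le j\le(m+1)/2$ such that some $j$ vertices of one part have no edges to some $m-j+1$ vertices of the other. This has probability at most $2\sum_{j\ge1}(m^2e^{-\rho m/2})^j=o(1/n)$. We may therefore fix the sets $T_c$ so that each vertex lies in at most $2t$ of them, and each of these bipartite graphs has a perfect matching.

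For each $v\in W$ and $c\in B_v$, give color $c$ to the edge $vu$, where $u\in N_v\cap T_c$ is the vertex matched with $c$. No edge is colored twice, since each edge is directed out of only one vertex. Now $B_v\subseteq P_v$ for all $v\in W$, so the coloring is complete by (i).

Finally, order each $T_c$ and list its consecutive pairs. The combined list is $4t$-bounded, and $4t\le(\sigma\lambda/8)/\log^8n$. By Proposition \ref{route2}, its pairs can be joined by edge-disjoint paths in $G_0$. Give color $c$ to the paths that come from $T_c$. These paths connect $T_c$, and every other edge of color $c$ has an end in $T_c$. Each color class is therefore connected, and $h(L(G))\ge k$. As $\sigma$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Since $\phi(K_n)\ge n/2$, this follows from Theorem \ref{thm:minor} and (\ref{tournament}).
\end{proof}

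\subsection{Sparse random graphs}

Suppose that the first inequality in (\ref{counting}) is nearly tight. We show that the palettes then lie inside somewhat larger sets, and that there are few choices for these sets. The proof is a weighted version of the fingerprint argument of Kleitman and Winston \cite{KW}.

\begin{proposition}\label{containers}
Fix $0<\alpha<1/2$ and $0<\gamma<1$. There is an $\eta>0$ such that the following holds for large $n$. Let $d=n^\alpha$ and $d\sqrt n/2\le k\le2d\sqrt n$. Then there is a collection $\mathcal C$ of at most $n^{\gamma nd}$ sequences $(C_1,\dots,C_n)$ of subsets of $[k]$, each subset of size at most $dn^\gamma$, with the following property. If $P_1,\dots,P_n\subseteq[k]$ cover all pairs of $[k]$, have size at most $2d$, and satisfy $\sum_v|P_v|^2\le(1+\eta)k^2$, then some sequence in $\mathcal C$ has $P_v\subseteq C_v$ for all $v$.
\end{proposition}

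\begin{proof}
Let $\beta=\gamma/13$, and let $\eta$ be small in terms of $\gamma$. Note that $k\le n$. Given $P_1,\dots,P_n$, we construct the sets $C_v$ and then count the possible outcomes.

Call a pair of colors \emph{repeated} if it lies in $P_v$ for at least two values of $v$. The number of triples $(v,c,c')$ for which $\{c,c'\}$ is a repeated pair in $P_v$ is at most
\[
2\Big(\sum_v|P_v|(|P_v|-1)-k(k-1)\Big)\le2\eta k^2\le8\eta nd^2.
\]
Let $A_v$ be the set of colors in $P_v$ that form a repeated pair with at most $\sqrt\eta\,d$ other colors of $P_v$. Then
\begin{equation}\label{heavy}
\sum_v|P_v\setminus A_v|\le8\sqrt\eta\,nd.
\end{equation}
For $R\subseteq[n]$, let $F_R$ be the graph on $[k]$ in which two colors are adjacent if they lie in a common $P_v$ with $v\in R$.

\begin{claim}\label{dense}
There is a set $R\subseteq[n]$ with $|R|\le2\beta n$ and the following property. For every $w:[k]\to[0,1]$ with total weight $\|w\|\ge d\log^9n$, there is a color $c$ with $w(c)>0$ whose neighbors in $F_R$ have total weight at least $\beta\|w\|/4$.
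\end{claim}

\begin{proof}[Proof of Claim \ref{dense}]
For each pair of colors $cc'$, fix an index $\pi(cc')$ with $c,c'\in P_{\pi(cc')}$. Let $m=\lceil\log^2n\rceil$. Call a set of $m$ colors \emph{scattered} if $\pi$ is injective on its pairs. Put each index in $R$ independently with probability $\beta$. A given scattered set spans fewer than $\frac\beta2\binom m2$ edges of $F_R$ with probability $e^{-\Omega(m^2)}$, and there are at most $n^m$ scattered sets. So we may fix $R$ with $|R|\le2\beta n$ such that every scattered set spans at least $\frac\beta2\binom m2$ edges.

Given $w$, draw colors $c_1,\dots,c_m$ independently with probabilities proportional to $w$. Two given draws coincide with probability at most $1/\|w\|$. If the draws are distinct but do not form a scattered set, then $c_l\in P_{\pi(c_ic_j)}$ for some distinct $i,j,l$. For given $i,j,l$, this has probability at most $2d/\|w\|$. The draws therefore form a scattered set with probability at least $1-(m^2+2dm^3)/\|w\|\ge1/2$. Taking the expected number of adjacent pairs of draws, we find that $c_1c_2$ is an edge of $F_R$ with probability at least $\beta/4$. Some value of $c_1$ is the required color.
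\end{proof}

Fix $R$ as in Claim \ref{dense}, and write $F=F_R$. For each $v\notin R$ we run the following procedure, starting with $S_v=\emptyset$ and $w(c)=1$ for all $c$. While $\|w\|\ge d\log^9n$, let $c$ be the smallest color with the property in Claim \ref{dense}, and set $w(c)=0$. If $c\in A_v$, then also add $c$ to $S_v$ and halve the weight of each of its neighbors in $F$.

Each addition to $S_v$ multiplies $\|w\|$ by at most $1-\beta/8$, so $|S_v|\le(9/\beta)\log n$. A color selected by the procedure is in $A_v$ exactly when it is in the final set $S_v$. Hence the final weight function $w$ is determined by $F$ and $S_v$. Using this function, let
\[
C_v'=\{c:w(c)\ge n^{-\gamma/2}\},
\]
so that $|C_v'|\le dn^{\gamma/2}\log^9n$.

Since $v\notin R$, every edge of $F$ inside $P_v$ is a repeated pair. So each color in $S_v$ has at most $\sqrt\eta\,d$ neighbors in $A_v$. A color in $A_v\setminus(S_v\cup C_v')$ was never selected, and its weight was halved more than $(\gamma/2)\log n$ times. It therefore has more than $(\gamma/2)\log n$ neighbors in $S_v$. It follows that
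\begin{equation}\label{lost}
|A_v\setminus C_v'|\le\frac9\beta\log n+\frac{18\sqrt\eta}{\beta\gamma}\,d.
\end{equation}

For $v\in R$ let $C_v'=\emptyset$. Let $E$ be the set of all pairs $(v,c)$ with $c\in P_v\setminus C_v'$, and define $C_v=C_v'\cup\{c:(v,c)\in E\}$. Then $P_v\subseteq C_v$ and $|C_v|\le dn^\gamma$. The indices in $R$ contribute at most $4\beta nd$ pairs to $E$. By (\ref{heavy}) and (\ref{lost}), we have $|E|\le5\beta nd$ when $\eta$ is small enough.

The sets $R$ and $E$ determine $F$. Together with the sets $S_v$, whose sizes add up to at most $\beta nd$, they determine $(C_1,\dots,C_n)$. The number of possible sequences is thus at most $2^n(n^2+1)^{6\beta nd}\le n^{\gamma nd}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $d=pn=n^\alpha$. By the Chernoff bound and union bounds, with high probability every degree is $(1+o(1))d$, we have $\phi(G)\ge d/4$, and the hypothesis of Proposition \ref{quasi} holds with $\xi=d^{-1/3}$. This gives
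\begin{equation}\label{values}
D(G)=(1+o(1))d\sqrt n\quad\text{and}\quad D^+(G)=(1+o(1))d\sqrt{n/3}.
\end{equation}
Part (a) now follows from Theorems \ref{thm:minor} and \ref{thm:achromatic}.

For part (b), let $\zeta=1/2-\alpha$ and $\gamma=\zeta/100$, and take $\eta$ from Proposition \ref{containers}. Consider an integer $k$ with $d\sqrt n/2\le k\le2d\sqrt n$ and a sequence $(C_1,\dots,C_n)$ in the corresponding collection. Call a color \emph{rare} if it lies in $C_v$ for at most $n^{1/2+2\gamma}$ values of $v$. At most $ndn^\gamma/n^{1/2+2\gamma}=o(k)$ colors are not rare. Call a pair of vertices $uv$ \emph{admissible} if $C_u\cap C_v$ contains a rare color. The number of admissible pairs is at most
\[
n\cdot dn^\gamma\cdot n^{1/2+2\gamma}\le n^{2-\zeta/2}.
\]
The probability that at least $nd/20$ of them are edges of $G$ is at most
\[
\big(20e\,n^{-\zeta/2}\big)^{nd/20}\le n^{-\zeta nd/50}=n^{-2\gamma nd}.
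\]
There are at most $n$ choices for $k$ and $n^{\gamma nd}$ choices for the sequence. So with high probability, $G$ has fewer than $nd/20$ admissible edges for every such choice. Assume that this holds.

Consider a complete coloring of $G$ with $k\ge d\sqrt n/2$ colors. By (\ref{counting}) we have $k\le2d\sqrt n$. Suppose that $\sum_v|P_v|^2\le(1+\eta)k^2$. Take a sequence from Proposition \ref{containers} with $P_v\subseteq C_v$ for all $v$, and let $K$ be its set of rare colors. Since the palettes cover all pairs of $K$,
\[
2d\sum_v|P_v\cap K|\ge|K|(|K|-1)\ge(1-o(1))\frac{nd^2}{4}.
\]
Hence at least $(1-o(1))nd/16$ edges have a rare color. All of these edges are admissible, which is a contradiction.

We conclude that every complete coloring of $G$ satisfies
\[
k\le\max\Big\{\frac{d\sqrt n}{2},\ \frac1{\sqrt{1+\eta}}\Big(\sum_v|P_v|^2\Big)^{1/2}\Big\}.
\]
The quantity $(\sum_v|P_v|^2)^{1/2}$ is at most $D(G)$ by (\ref{counting}). When the color classes are connected, it is at most $(1+o(1))D^+(G)$ by Proposition \ref{upper}. Both bounds in (b) now follow from (\ref{values}), since $1/2<1/\sqrt3$.
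\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Proposition \ref{upper} and (\ref{tournament}) give $h(L(K_n))\le n^{3/2}/\sqrt3+O(n^{5/4})$. We have not tried to estimate the error in the lower bound, and the order of the second term is open.

Theorem \ref{thm:random} leaves out the case $\alpha=1/2$. We do not know whether the conclusion of Theorem \ref{thm:achromatic} holds as soon as $D(G)/n\to\infty$, or whether that of Theorem \ref{thm:minor} holds as soon as $\phi(G)/\sqrt n\to\infty$. For $\alpha<1/2$ we have shown only that the two formulas fail by a constant factor. It remains to find the asymptotic values of $\chi_a'(G(n,p))$ and $h(L(G(n,p)))$ in this range, and to decide whether their ratios to $pn^{3/2}$ depend on $\alpha$.

\end{document}
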